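\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Viscous G-equations and flame speed enhancement: a controlled flux approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

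\begin{abstract}
The G-equation describes a premixed flame as a front moving with unit normal speed relative to an incompressible flow, and its effective Hamiltonian is the turbulent flame speed. A Laplacian is often added to the equation, as a model of heat diffusion or as numerical viscosity. For shear and cellular flows this is known to slow the front down, and the goal of this paper is to decide whether it does so in general. For periodic flows of mean zero and speed at most $A$, the inviscid and the viscous flame speeds both lie between $1$ and $1+A$. We show that for $A>1$ there is no other relation between them. In particular, there are smooth planar flows in which a small diffusion raises the flame speed from nearly $1$ to nearly $1+A$ in a given direction, and flows in which it raises the speed from nearly $2$ to nearly $1+A$ in all directions at once. The speed can oscillate between prescribed values any finite number of times as the diffusivity varies. We also show that, among the Hamiltonians $|q|^\gamma$ with $\gamma\ge1$, the quadratic one is the only one for which diffusion never increases the effective Hamiltonian.
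\end{abstract}

\maketitle

\textbf{AMS}: 35B27, 35F21, 49L25, 76R05, 80A25

\section{Introduction}\label{S:Intro}

In many problems of turbulent combustion the flame is much thinner than the eddies that stir it, and one is mainly interested in the speed at which the wrinkled flame advances on average. A standard model, see \cite{Pet,XYR}, represents the flame as a level set of a function $G$ that solves
\begin{equation}\label{Eq:G}
G_t+|\nabla G|+V(x)\cdot\nabla G=d\,\Delta G .
\end{equation}
Here $V$ is a prescribed incompressible flow and the laminar flame speed is normalized to one. The case $d=0$ is the inviscid G-equation. The case $d>0$ is the viscous G-equation, in which the Laplacian stands for heat diffusion in the preheat zone or for the viscosity of a numerical scheme \cite{ILF,KAW}. When $V$ is periodic with mean zero, an initially flat front with unit normal $p$ has an asymptotic speed $\Hb_d(p)$, called the turbulent flame speed \cite{CNS,LXY10,XY10}.

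A basic question about such models is whether the second order term lowers the predicted speed. It is singled out for the curvature G-equation in the survey \cite{XYR}, and it is answered for that equation in planar shear flows in \cite{LyXY}. In this paper we study it for \eqref{Eq:G}. There is a simple reason to expect a positive answer. For $d>0$ the speed equals the mean of $|\nabla G|$ over a period of the travelling front, so it measures the wrinkling of the flame, and diffusion smooths wrinkles.

The available results support this expectation. Bounds showing that viscosity can change the growth of the speed with the flow intensity were obtained in \cite{NXY}. The main results of Liu, Xin and Yu \cite{LXY11} are that in a shear flow the linear growth rate of the speed is strictly decreasing in $d$, and that in the cellular flow of intensity $a$ any $d>0$ reduces the speed from order $a/\log a$ to at most order $\sqrt{\log a}$. For a general fixed flow, Xin and Yu \cite[Section 4]{XY11} compare the linear growth rates as the intensity tends to infinity, and find that the viscous rate cannot exceed the inviscid one. To our knowledge it has remained open whether $\Hb_d\le\Hb_0$ for general flows, or whether $\Hb_d$ is at least bounded by a constant multiple of $\Hb_0$. The non-monotonicity of KPP speeds found in \cite{ElS} concerns a different model, in which the laminar speed itself depends on the diffusivity.

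We answer both questions in the negative. The contribution of the paper is threefold: (a) we determine the closure of the set of pairs of inviscid and viscous speeds that flows of a given amplitude can produce, (b) we show that diffusion can speed up the flame in all directions simultaneously, and (c) we identify the power law Hamiltonians for which diffusion always slows the front down.

Our first key result, Theorem \ref{T:one}, says that for $\|V\|_\infty\le A$, with $A>1$, the elementary bounds $1\le\Hb_d(p)\le1+A$ are the only constraint. Arbitrary values in this interval are attained approximately by a single smooth flow, at $d=0$ and at any finite number of suitable positive diffusivities. Theorem \ref{T:all} gives the same conclusion in all directions at once, for values in $[2,1+A]$. The flows consist of fast jets that are interrupted by short gates, in which the fluid moves backwards at the laminar speed. The inviscid front cannot cross a gate. The viscous front crosses it with a delay that is negligible when the gates are far apart relative to their size.

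Our second key result, Theorem \ref{T:power}, concerns the equation in which $|\nabla G|$ is replaced by $|\nabla G|^\gamma$. For $\gamma=2$ the effective Hamiltonian is non-increasing in $d$. This follows from the orthogonality that splits the Donsker--Varadhan functional of a diffusion with incompressible drift into two nonnegative parts, see Rey-Bellet and Spiliopoulos \cite[Section 3]{RS}, and we do not claim it as new. We prove that for every other $\gamma\ge1$ the inequality fails, already for a fixed flow close to a shear and in the limit of strong intensity.

Several ideas in the proofs come from earlier work. Curves that an inviscid front can cross in one direction only are the barriers studied in \cite{Mah}. The $L^1$ gradient bound that we use for compactness is central in \cite{CNS}. Testing against divergence free fluxes appears in the inviscid setting in \cite{Bur}, and the expansion in Section \ref{S:Strong} is a perturbed test function argument in the sense of \cite{Ev}.

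The rest of the paper has the following structure. In Section \ref{S:Main} we recall the definition of the flame speed and state our results. Section \ref{S:Flux} contains the bounds on effective Hamiltonians that we need, together with the proof of the quadratic case. In Section \ref{S:Gates} we construct the gated flows and prove Theorems \ref{T:one} and \ref{T:all}. The proof of Theorem \ref{T:power} is completed in Section \ref{S:Strong}.

\section{Main results}\label{S:Main}

Let $\T^2=\R^2/\Z^2$ and write $\av{f}$ for the average of a periodic function. We work with flows that satisfy the following condition.

\bigskip
\noindent{\bf (H)} The vector field $V:\T^2\to\R^2$ is smooth, $\Div V=0$ and $\av V=0$.
\bigskip

\begin{definition}\label{D:speed}
For $d\ge0$ and $p\in\R^2$, let $G$ be the viscosity solution of \eqref{Eq:G} with $G(x,0)=p\cdot x$. The turbulent flame speed is
\[
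\Hb_d(p)=\Hb_d(p;V)=-\lim_{t\to\infty}\frac{G(x,t)}{t}.
\]
\end{definition}

Under {\bf (H)} the limit exists and does not depend on $x$. For $d=0$ this is proved in \cite{CNS,XY10}, and in that case $G$ is given by the control formula
\begin{equation}\label{Eq:control}
G(x,t)=\inf\left\{p\cdot\xi(t):\ \xi(0)=x,\ |\dot\xi+V(\xi)|\le1\right\},
\end{equation}
see \cite[Section 3]{XYR}. Let $\cC_p$ be the set of $\varphi\in C^2(\R^2)$ such that $\varphi-p\cdot x$ is $\Z^2$-periodic. For $d>0$ there is a corrector $w\in\cC_p$, that is, a solution of the cell problem
\begin{equation}\label{Eq:cell}
-d\Delta w+|\nabla w|+V\cdot\nabla w=\Hb_d(p),
\end{equation}
see \cite{LXY10,LXY11}. For every $d\ge0$ the function $\Hb_d$ is positively homogeneous of degree one, and
\begin{equation}\label{Eq:trivial}
|p|\le\Hb_d(p)\le(1+\|V\|_\infty)|p| .
\end{equation}
Our first theorem shows that nothing beyond \eqref{Eq:trivial} links the speeds at different diffusivities.

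\begin{theorem}\label{T:one}
Let $A>1$, $\delta>0$ and $n\ge1$. Let $p$ be a unit vector and let $b_0,\dots,b_n\in[1,1+A]$. Then there are a flow $V$ satisfying {\bf (H)} with $\|V\|_\infty\le A$, and numbers $0=d_0<d_1<\dots<d_n$, such that
\[
\left|\Hb_{d_j}(p;V)-b_j\right|\le\delta,\qquad j=0,\dots,n .
\]
\end{theorem}

Taking $n=1$, $b_0=1$ and $b_1=1+A$ gives a flow that hardly enhances the inviscid speed, while the viscous speed is almost as large as it can be. The effect is not confined to one direction.

\begin{theorem}\label{T:all}
Let $A>1$, $\delta>0$, $n\ge1$ and $b_0,\dots,b_n\in[2,1+A]$. Then there are a flow $V$ satisfying {\bf (H)} with $\|V\|_\infty\le A$, and numbers $0=d_0<d_1<\dots<d_n$, such that
\[
\left|\Hb_{d_j}(p;V)-b_j|p|\right|\le\delta|p|\qquad\text{for all }p\in\R^2\text{ and }j=0,\dots,n .
\]
\end{theorem}

Two remarks are in order.

\begin{remark}\label{R:scaling}
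Replacing $V$ by $V(\cdot/L)$ multiplies all the $d_j$ by $L$. Hence any one positive $d_j$ can be prescribed if the period is left free. Theorem \ref{T:one} also holds in higher dimensions, for $p$ in a coordinate plane, by taking $V$ independent of the remaining variables.
\end{remark}

\begin{remark}\label{R:sharp}
By \eqref{Eq:trivial} and Theorem \ref{T:one}, for $A>1$ the supremum of $\Hb_d(p)/\Hb_0(p)$ over $d>0$ and over flows with $\|V\|_\infty\le A$ is exactly $1+A$. The value $2$ in Theorem \ref{T:all} appears because the backward current in the gates helps a front that travels the other way.
\end{remark}

Next we replace $|\nabla G|$ in \eqref{Eq:G} by $|\nabla G|^\gamma$, with $\gamma\ge1$, and write $\Hb^{(\gamma)}_d(p;V)$ for the limit in Definition \ref{D:speed}. For $\gamma>1$ the Hamiltonian is convex and coercive, and the existence of the limit is classical \cite{BS,LPV}.

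\begin{theorem}\label{T:power}
\emph{(i)} If $V$ satisfies {\bf (H)} and $p\in\R^2$, then $d\mapsto\Hb^{(2)}_d(p;V)$ is non-increasing on $[0,\infty)$.

\emph{(ii)} Let $\gamma\ge1$ and $\gamma\ne2$. There are a flow $V$ satisfying {\bf (H)} and a number $d_*>0$ such that, with $e_2=(0,1)$,
\[
\liminf_{a\to\infty}\Hb^{(\gamma)}_d(e_2;aV)>\lim_{a\to\infty}\Hb^{(\gamma)}_0(e_2;aV)\qquad\text{for all }0<d<d_* .
\]
\end{theorem}

Part (ii) includes the G-equation, $\gamma=1$. The inviscid limit in it is finite, so the statement is consistent with the comparison of linear growth rates in \cite{XY11}.

We close this section with an example of the familiar effect of diffusion, which is the opposite of the one in Theorem \ref{T:one}. Both effects are used in the proof.

\begin{example}\label{Ex:shear}
Let $v$ be a smooth $1$-periodic function with mean zero, and consider the shear flow $V(x)=v(kx_1)e_2$ with $k\in\mathbb N$. Following the fastest streamline in \eqref{Eq:control} shows that $\Hb_0(e_2)=1+\max v$ for every $k$. For $d>0$ let $u$ be periodic with $du''=v(kx_1)$, so that $u'=O(1/(kd))$. Then $\varphi=x_2+u(x_1)$ satisfies
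\[
-d\Delta\varphi+|\nabla\varphi|+V\cdot\nabla\varphi=\sqrt{1+(u')^2},
\]
and the comparison principle gives $\Hb_d(e_2)\to1$ as $k\to\infty$. Thus very thin jets carry the inviscid front and have no effect on the viscous one.
\end{example}

\section{The effective Hamiltonian and controlled fluxes}\label{S:Flux}

Effective Hamiltonians can be bounded either by test functions or by stationary fluxes of a controlled diffusion. We need both methods. Set
\[
\cN_d\varphi=-d\Delta\varphi+|\nabla\varphi|^\gamma+V\cdot\nabla\varphi ,
\]
where $\gamma=1$ unless stated otherwise. For $\varphi\in\cC_p$, the functions $\varphi-t\max\cN_d\varphi$ and $\varphi-t\min\cN_d\varphi$ are a subsolution and a supersolution of the evolution equation. The comparison principle therefore gives, for all $d\ge0$ and $\gamma\ge1$,
\begin{equation}\label{Eq:minmax}
\min\cN_d\varphi\le\Hb^{(\gamma)}_d(p)\le\max\cN_d\varphi,\qquad\varphi\in\cC_p .
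\end{equation}
If $\gamma=1$ and $d>0$, we may apply this to $w+(p'-p)\cdot x$, with $w$ as in \eqref{Eq:cell}, and get
\begin{equation}\label{Eq:Lip}
|\Hb_d(p)-\Hb_d(p')|\le(1+\|V\|_\infty)|p-p'| .
\end{equation}
So for bounded families of flows, limiting bounds that hold for each $p$ hold uniformly on the unit circle.

The first lemma is a general form of the observation in Example \ref{Ex:shear}.

\begin{lemma}\label{L:thin}
Fix $d>0$ and a flow $V$ satisfying {\bf (H)}. Let $U_k$ be uniformly bounded flows satisfying {\bf (H)}, such that the area of $\supp U_k$ tends to zero. Then $\Hb_d(p;V+U_k)\to\Hb_d(p;V)$ uniformly for $|p|=1$.
\end{lemma}

\begin{proof}
Let $w$ be the corrector for $V$ and $p$. The function $f_k=U_k\cdot\nabla w$ is $C^1$ and tends to zero in $L^4(\T^2)$. Let $u_k\in C^2(\T^2)$ solve $d\Delta u_k=f_k-\av{f_k}$. The $W^{2,4}$ estimate and Sobolev embedding give $\|\nabla u_k\|_\infty\to0$. For the flow $V+U_k$ we have
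\[
\cN_d(w+u_k)=\Hb_d(p;V)+\av{f_k}+O(\|\nabla u_k\|_\infty),
\]
and the claim follows from \eqref{Eq:minmax} and \eqref{Eq:Lip}.
\end{proof}

We turn to fluxes. Let $V$ and $\alpha$ be smooth periodic vector fields and let $d>0$. There is a unique smooth periodic function $m$ with $\av m=1$ such that
\begin{equation}\label{Eq:flux}
J=m(V+\alpha)+d\nabla m\quad\text{satisfies}\quad\Div J=0 .
\end{equation}
It is the invariant density of the diffusion with generator $d\Delta-(V+\alpha)\cdot\nabla$, and it is positive. If $\varphi-p\cdot x$ is periodic, then integration by parts gives
\begin{equation}\label{Eq:pairing}
\av J\cdot p=\av{J\cdot\nabla\varphi}=\av{m\left(-d\Delta\varphi+(V+\alpha)\cdot\nabla\varphi\right)} .
\end{equation}
Neither fact requires $V$ to have mean zero, and both hold for any period lattice.

\begin{definition}\label{D:adm}
Let $P$ be a smooth vector field that is periodic with respect to some lattice. A vector $Y$ is \emph{admissible} for $P$ if there is a smooth periodic $\alpha$ with $|\alpha|\le1$ such that the flux \eqref{Eq:flux}, with $V=P$ and $d=1$, has $\av J=Y$.
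\end{definition}

The next proposition bounds the viscous speed from below using information along one closed path only.

\begin{proposition}\label{P:polygon}
Let $V_\eps$ be uniformly bounded flows satisfying {\bf (H)} that converge weakly to a smooth field $B$ as $\eps\to0$. Consider a polygon $x_0,\dots,x_N$ in $\R^2$ with
\[
x_i-x_{i-1}=T_iY_i,\quad T_i>0,\qquad x_N-x_0=k\in\Z^2 .
\]
Assume that each side $[x_{i-1},x_i]$ lies in an open set $O_i$, independent of $\eps$, on which one of the following holds:
\begin{itemize}
\item[(a)] $|Y_i-B|\le1$;
\item[(b)] $V_\eps(x)=P((x-x_*)/\eps)$, where $x_*$ and $P$ do not depend on $\eps$ and $Y_i$ is admissible for $P$.
\end{itemize}
Then, for every $p\in\R^2$,
\[
\liminf_{\eps\to0}\Hb_\eps(p;V_\eps)\ge\frac{p\cdot k}{T_1+\dots+T_N}.
\]
\end{proposition}

\begin{proof}
Put $s_\eps=\Hb_\eps(p;V_\eps)$ and pass to a sequence along which $s_\eps$ converges to its lower limit $s$. Let $w_\eps$ be the correctors, normalized by $\av{w_\eps-p\cdot x}=0$. Averaging \eqref{Eq:cell} and using {\bf (H)} gives
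\begin{equation}\label{Eq:BV}
\av{|\nabla w_\eps|}=s_\eps ,
\end{equation}
which is bounded. Along a subsequence, therefore, $w_\eps\to w$ in $L^1_{\rm loc}$, with $w-p\cdot x$ periodic.

We claim that $Y_i\cdot\nabla w\le s$ in the sense of distributions on $O_i$. Let $0\le\zeta\in C_c^\infty(O_i)$. In case (a) we have $|\nabla w_\eps|\ge(Y_i-B)\cdot\nabla w_\eps$ on $O_i$, and the field $Y_i-B+V_\eps$ is divergence free. Multiplying \eqref{Eq:cell} by $\zeta$ gives
\[
s_\eps\int\zeta\ge-\int w_\eps\left(\eps\Delta\zeta+(Y_i-B+V_\eps)\cdot\nabla\zeta\right)\longrightarrow-\int w\,Y_i\cdot\nabla\zeta .
\]
In case (b), let $\alpha$, $m$, $J$ be as in Definition \ref{D:adm}, and let $m_\eps$, $J_\eps$ denote $m$, $J$ evaluated at $(x-x_*)/\eps$. We multiply \eqref{Eq:cell} by $\zeta m_\eps$ and use $|\alpha|\le1$. With \eqref{Eq:BV} and $\Div J_\eps=0$, this gives
\[
s_\eps\int\zeta m_\eps\ge\int\zeta J_\eps\cdot\nabla w_\eps+\eps\int m_\eps\nabla\zeta\cdot\nabla w_\eps
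=-\int w_\eps J_\eps\cdot\nabla\zeta+O(\eps).
\]
Since $m_\eps\to1$ and $J_\eps\to Y_i$ weakly-$*$ in $L^\infty$, the claim follows in this case too.

Now let $\tilde w$ be the convolution of $w$ with a nonnegative mollifier of small support. Then $Y_i\cdot\nabla\tilde w\le s$ on the $i$-th side, so $\tilde w(x_i)-\tilde w(x_{i-1})\le sT_i$. Summing over $i$ and using $\tilde w(x_0+k)-\tilde w(x_0)=p\cdot k$ completes the proof.
\end{proof}

Fluxes also explain why the quadratic Hamiltonian is special.

\bigskip
\noindent{\em Proof of Theorem \ref{T:power}(i)}: Let $\gamma=2$ and $0\le d'<d$. There is a smooth $w\in\cC_p$ with $\cN_dw=\Hb^{(2)}_d(p)$, obtained from a principal eigenfunction by the Hopf--Cole transformation. Let $m$ and $J$ be given by \eqref{Eq:flux} with $\alpha=2\nabla w$, and define
\[
\alpha_t=J/m-V-t\nabla\log m ,\qquad t\ge0,
\]
so that $\alpha_d=\alpha$. Since $J$ and $V$ are divergence free,
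\[
\av{m\,\alpha_0\cdot\nabla\log m}=\av{J\cdot\nabla\log m}-\av{V\cdot\nabla m}=0 .
\]
This is the orthogonality used in \cite[Section 3]{RS}. It gives
\[
\av{m|\alpha_t|^2}=\av{m|\alpha_0|^2}+t^2\av{|\nabla m|^2/m},
\]
which is non-decreasing in $t$. By \eqref{Eq:pairing} with $\varphi=w$ we have $\av J\cdot p=\Hb^{(2)}_d(p)+\frac14\av{m|\alpha_d|^2}$. On the other hand $J=m(V+\alpha_{d'})+d'\nabla m$, and $|q|^2\ge\alpha_{d'}\cdot q-\frac14|\alpha_{d'}|^2$ for all $q$. Hence every $\varphi\in\cC_p$ satisfies
\[
\max\cN_{d'}\varphi\ge\av{m\,\cN_{d'}\varphi}\ge\av J\cdot p-\tfrac14\av{m|\alpha_{d'}|^2}\ge\Hb^{(2)}_d(p).
\]
The infimum of the left side over $\cC_p$ is $\Hb^{(2)}_{d'}(p)$. For $d'>0$ it is attained at the corrector, and for $d'=0$ this is the inf-max formula of \cite{CIPP}. \qed

\section{Gated jets and the flame speeds}\label{S:Gates}

In Subsection \ref{SS:Pattern} we construct a periodic pattern through which the viscous front moves quickly. In Subsection \ref{SS:Lanes} we confine it to a thin lane and show that the inviscid front gains nothing from the jets. The lanes are assembled in Subsection \ref{SS:Completion}.

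Throughout this section $0<\eta\le1/10$. Given a unit vector $e$, let $e^\perp$ be its rotation by $\pi/2$ and use coordinates $x=ye+ze^\perp$. The divergence free field with stream function $f$ is
\[
\nabla^\perp f=f_z\,e-f_y\,e^\perp .
\]

\subsection{A periodic pattern of gated jets}\label{SS:Pattern}

\begin{lemma}\label{L:pattern}
Let $b\ge1$. There are smooth periodic functions $\chi(y)$ and $F(z)$ with
\begin{equation}\label{Eq:chiF}
0\le\chi\le1,\qquad\chi=0\text{ on }[-1,1],\qquad-\eta\le F'\le b,\qquad|\chi'(y)F(z)|\le\eta ,
\end{equation}
such that the field
\[
P=-e+\nabla^\perp(\chi F)=(-1+\chi F')\,e-\chi'F\,e^\perp
\]
has an admissible vector $re$ with $r\ge b-3\eta$.
\end{lemma}

The gates are the strips on which $\chi=0$. There $P=-e$.

\begin{proof}
We write $\cN\varphi=-\Delta\varphi+|\nabla\varphi|+P\cdot\nabla\varphi$. We first find a test function for the jets, then modify it near the gates, and finally convert it into a flux.

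\medskip
\noindent{\em Step 1: the jets.} Choose a smooth even $1$-periodic function $f$ with mean zero, such that $-\eta\le f\le b$ and $f=b$ on an open neighborhood $I$ of $\frac12\Z$. Choose $K$ such that $2\pi K|\sin2\pi t|\ge b+2$ for $t\notin I$. Put
\[
F(z)=\int_0^zf(t/N)\,dt,\qquad u(z)=NK\cos(2\pi z/N),
\]
with $N$ so large that $|u''|\le\eta$. Both functions have period $N$, $F$ is odd and $u$ is even. At each point either $F'=b$ or $|u'|\ge b+2$. Therefore
\begin{equation}\label{Eq:shear}
-u''+\sqrt{1+(u')^2}-1+F'\ge b-\eta .
\end{equation}

\medskip
\noindent{\em Step 2: the gates.} Fix $R_0>1$ and a smooth $\chi_0:\R\to[0,1]$ that vanishes on $[-1,1]$, equals one outside $(-R_0,R_0)$, and satisfies $|\chi_0'|\le\eta/\|F\|_\infty$. For $\ell>2R_0$, let $\chi$ be the $\ell$-periodic function that agrees with $\chi_0$ on $[-\ell/2,\ell/2]$. Then \eqref{Eq:chiF} holds.

Let $\Phi=y+u(z)$ and $R=R_0+\|u\|_\infty$. At a point where $\dist(\Phi,\ell\Z)\ge R$ we have $\chi=1$ and $\chi'=0$, so $\cN\Phi\ge b-\eta$ by \eqref{Eq:shear}. At every point
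\[
\cN\Phi\ge-C_0,\qquad1\le|\nabla\Phi|^2\le C_1,
\]
with positive constants that do not depend on $\ell$.

Choose $h_0\in C_c^\infty(\R)$ with
\[
h_0\ge0,\qquad h_0'=-(C_0+b)\text{ on }[-R,R],\qquad h_0'\le\eta/C_1\text{ on }\R .
\]
Such a function rises slowly on a long interval to the left of $-R$ and then falls quickly. It does not depend on $\ell$. Take $\ell$ so large that $\supp h_0\subset(-\ell/2,\ell/2)$, let $h$ be the $\ell$-periodic extension of $h_0$, and set
\[
\mu=\frac1\ell\int_0^\ell\exp h(t)\,dt,\qquad g(t)=\frac1\mu\int_0^t\exp h(t')\,dt',\qquad\varphi=g(\Phi).
\]
Then $\varphi-y$ is periodic in $y$ and $z$, $g'\ge1/\mu$, and $\mu\to1$ as $\ell\to\infty$. By the chain rule,
\[
\cN\varphi=g'(\Phi)\left(\cN\Phi-h'(\Phi)|\nabla\Phi|^2\right).
\]
The expression in parentheses is at least $b$ where $\dist(\Phi,\ell\Z)\le R$, and at least $b-2\eta$ elsewhere. We can therefore fix $\ell$ so that
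\begin{equation}\label{Eq:Nphi}
\cN\varphi\ge(b-2\eta)/\mu\ge b-3\eta\qquad\text{everywhere.}
\end{equation}

\medskip
\noindent{\em Step 3: the flux.} The gradient of $\varphi$ never vanishes, so $\alpha=\nabla\varphi/|\nabla\varphi|$ is smooth. Let $m$ and $J$ be given by \eqref{Eq:flux} with $V=P$ and $d=1$. By \eqref{Eq:pairing} and \eqref{Eq:Nphi},
\[
r:=\av J\cdot e=\av{m\,\cN\varphi}\ge b-3\eta .
\]
The $e$-components of $P$ and $\alpha$ are even in $z$, and their $e^\perp$-components are odd. By uniqueness $m$ is even in $z$. Thus $J\cdot e^\perp$ is odd, and $\av J=re$.
\end{proof}

\subsection{Lanes and the inviscid barrier}\label{SS:Lanes}

Consider a segment $S=\{0\le y\le L,\ z=0\}$, a subsegment $S'=\{y_1\le y\le y_2,\ z=0\}$ with $0<y_1<y_2<L$, and a rectangle $R_S=\{0\le y\le L,\ |z|\le\omega_0\}$. Fix $\theta\in C_c^\infty((0,L))$ with $0\le\theta\le1$ and $\theta=1$ near $[y_1,y_2]$. Fix also $\beta\in C_c^\infty((0,1))$ with $-1\le\beta'\le\eta$ and $\beta'=-1$ near $1/2$.

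For $0<\omega<\omega_0$, the backward current of the lane is
\[
B_S=\nabla^\perp\big(\omega\,\theta(y)\beta(z/\omega)\big)=\theta(y)\beta'(z/\omega)\,e-\omega\,\theta'(y)\beta(z/\omega)\,e^\perp .
\]
We always take $\omega$ so small that $\omega|\theta'\beta|\le\eta$. Then, with $[v,v']$ denoting the segment between two vectors,
\begin{equation}\label{Eq:wind}
\dist\big(B_S,[-e,0]\big)\le2\eta .
\end{equation}
Moreover, $B_S=-e$ near the center line $S''=\{y_1\le y\le y_2,\ z=\omega/2\}$. Choose smooth compactly supported cutoffs $\kappa$ and $\tilde\kappa$ with values in $[0,1]$, such that
\[
\kappa=1\text{ near }S'',\qquad\tilde\kappa=1\text{ near }\supp\kappa,\qquad B_S=-e\text{ near }\supp\tilde\kappa .
\]
With $\chi$ and $F$ from Lemma \ref{L:pattern}, the \emph{gated lane} of speed $b$, width $\omega$ and scale $\eps$ is the flow
\begin{equation}\label{Eq:lane}
U_S=B_S+\nabla^\perp\big(\eps\,\kappa\,\chi(y/\eps)F(z/\eps)\big).
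\end{equation}
It is divergence free and has integral zero. It is supported in a compact subset of $\{0<y<L,\ 0<z<\omega\}$ that does not depend on $\eps$. It equals $P(\cdot/\eps)$ near $S''$, and it converges weakly to $B_S$ as $\eps\to0$. On $\supp\tilde\kappa$ we have $U_S=-e+\kappa(\chi F'e-\chi'Fe^\perp)+O(\eps)$, with $\chi$, $F$ and their derivatives evaluated at $y/\eps$ and $z/\eps$. So by \eqref{Eq:chiF} and \eqref{Eq:wind}, for small $\eps$,
\begin{equation}\label{Eq:range}
\dist\big(U_S,[-e,(b-1)e]\big)\le2\eta\qquad\text{everywhere.}
\end{equation}

The following lemma expresses the fact that the gates stop the inviscid front. The bound in it does not involve $b$. We write $t^\pm=\max\{\pm t,0\}$.

\begin{lemma}\label{L:barrier}
For all small $\eps$ there is a smooth function $\varphi_S$, supported in $\supp\tilde\kappa$, with the following property. For every unit vector $p$, the function $\varphi=p\cdot x+(e\cdot p)^+\varphi_S$ satisfies
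\[
|\nabla\varphi|+U_S\cdot\nabla\varphi\le1+(e\cdot p)^-+3\eta .
\]
\end{lemma}

\begin{proof}
Let $\ell$ be the period of $\chi$. Choose a smooth $\ell$-periodic function $\rho$ such that $1+\rho'$ is nonnegative and supported in $(-1,1)+\ell\Z$. Put $\varphi_S=\eps\tilde\kappa\,\rho(y/\eps)$.

If $e\cdot p\le0$, then $\nabla\varphi=p$ and the bound follows from \eqref{Eq:range}. Suppose that $e\cdot p>0$. Outside $\supp\tilde\kappa$ we have $\nabla\varphi=p$ and $U_S=B_S$, and the bound follows from \eqref{Eq:wind}. On $\supp\tilde\kappa$ we have $\nabla\varphi=q+O(\eps)$, uniformly in $p$, where
\[
q=(e\cdot p)\big(1+\tilde\kappa\rho'(y/\eps)\big)e+(e^\perp\cdot p)e^\perp .
\]
Note that $e\cdot q\ge0$. If the point lies outside $\supp\kappa$, or if $1+\rho'(y/\eps)\ne0$, then $U_S=-e$ there, and
\[
|q|+U_S\cdot q=|q|-e\cdot q\le|e^\perp\cdot p|\le1 .
\]
Otherwise $\tilde\kappa=1$ and $\rho'(y/\eps)=-1$. Then $q=(e^\perp\cdot p)e^\perp$, and \eqref{Eq:range} gives $|q|+U_S\cdot q\le1+2\eta$. The error $O(\eps)$ is at most $\eta$ for small $\eps$.
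\end{proof}

\subsection{Completion of the proofs of Theorems \ref{T:one} and \ref{T:all}}\label{SS:Completion}

Both theorems follow from one statement. We call a unit vector rational if it is parallel to a vector of $\Z^2$. The letter $C$ denotes constants that depend only on $A$.

\begin{proposition}\label{P:main}
Let $A>1$, $0<\eta\le\min\{1/10,(A-1)/2\}$ and $b_0,\dots,b_n\in[1,1+A-2\eta]$. Let $\cE$ be a nonempty finite set of rational unit vectors. There are a flow $V$ satisfying {\bf (H)} with $\|V\|_\infty\le A$, and numbers $0=d_0<d_1<\dots<d_n$, such that for all $j$ and all unit vectors $p$
\begin{align}
\Hb_{d_j}(p;V)&\ge b_j\,e\cdot p-C\eta\qquad\text{for every }e\in\cE\text{ with }e\cdot p>0,\label{Eq:lower}\\
\Hb_{d_j}(p;V)&\le1+\max_{e\in\cE}\max\left\{(e\cdot p)^-,\,(b_j-1)(e\cdot p)^+\right\}+C\eta .\label{Eq:upper}
\end{align}
\end{proposition}

\begin{proof}
{\em Step 1: the geometry.} For $0\le j\le n$ and $e\in\cE$ choose a closed geodesic $\Gamma_{j,e}$ of $\T^2$ with direction $e$, in such a way that all these geodesics are distinct. Any two of them meet in at most finitely many points. We can therefore choose on each $\Gamma_{j,e}$ finitely many disjoint closed segments $S$ that meet no other geodesic of the family, and in the interior of each $S$ a closed segment $S'$, so that the segments $S'$ cover a fraction at least $1-\eta$ of the length of $\Gamma_{j,e}$.

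For small $\omega_0$ the rectangles $R_S$ are embedded in $\T^2$ and pairwise disjoint, and $R_S$ meets the union of the geodesics only in $S$. We say that $S$ has level $j$ if it lies on some $\Gamma_{j,e}$, and on $R_S$ we use the coordinates of Subsection \ref{SS:Lanes} for the corresponding $e$.

Starting from $V_{n+1}=0$, we define for $j=n,n-1,\dots,0$
\[
V_j=V_{j+1}+\sum_{S\text{ of level }j}U_S ,
\]
and finally $V=V_0$. Each $U_S$ will be supported in $R_S$, in a strip of width at most $2\omega_j$, and will satisfy \eqref{Eq:range} with $b=b_j$. Hence $\|V_j\|_\infty\le A$. By Lemma \ref{L:thin} we can take $\omega_j$ so small that adding the lanes of level $j$ changes each of the speeds $\Hb_{d_i}(p)$, $i>j$, $|p|=1$, by at most $\eta/n$, whatever the later choice of scale. It is then enough to prove \eqref{Eq:lower} and \eqref{Eq:upper} with $V_j$ in place of $V$.

\medskip
\noindent{\em Step 2: the lower bound for $j\ge1$.} For $S$ of level $j$, let $U_S$ be the gated lane \eqref{Eq:lane} of speed $b_j$, width $\omega=\omega_j$ and scale $\eps$. We will take $d_j=\eps$. As $\eps\to0$, the flow $V_j$ converges weakly to $B=V_{j+1}+\sum_SB_S$, which vanishes near every geodesic of the family.

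Fix $e\in\cE$ and let $\Lambda$ be the length of $\Gamma_{j,e}$, so that $\Lambda e\in\Z^2$. We describe a polygon that goes once around $\Gamma_{j,e}$. It follows the geodesic with velocity $e$, except for the following detour along each of the segments $S$ on it. In the coordinates $(y,z)$ of $R_S$ it moves
\begin{itemize}
\item from $(y_1+\omega/2,0)$ to $(y_1,\omega/2)$ with velocity $Y_+=\frac12(-e+e^\perp)$,
\item from $(y_1,\omega/2)$ to $(y_2,\omega/2)$ with the velocity $re$ of Lemma \ref{L:pattern},
\item from $(y_2,\omega/2)$ to $(y_2-\omega/2,0)$ with velocity $Y_-=\frac12(-e-e^\perp)$.
\end{itemize}
The sides on the geodesic satisfy condition (a) of Proposition \ref{P:polygon}, because $B=0$ near them. For small $\omega$ the diagonal sides lie in the interior of $R_S$, where $B=B_S$. They satisfy (a) because $|Y_\pm-B_S|\le2^{-1/2}+2\eta\le1$ by \eqref{Eq:wind}. The middle side is $S''$ and satisfies (b).

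If $\Gamma_{j,e}$ carries $\nu$ segments, then the total time is at most $\Lambda/r+\eta\Lambda+3\nu\omega$. We take $\omega_j$ so small that $3\nu\omega_j\le\eta\Lambda$ for every $e$. When $e\cdot p>0$, Proposition \ref{P:polygon} gives
\[
\liminf_{\eps\to0}\Hb_\eps(p;V_j)\ge\frac{e\cdot p}{1/r+2\eta}\ge b_j\,e\cdot p-C\eta .
\]
By \eqref{Eq:Lip}, the bound \eqref{Eq:lower} then holds for all small $\eps$, simultaneously for all unit $p$.

\medskip
\noindent{\em Step 3: the upper bound for $j\ge1$.} Let $e_S$ be the direction of $S$ and put
\begin{equation}\label{Eq:test}
\varphi=p\cdot x+\sum_{S\text{ of level}>j}(e_S\cdot p)^+\varphi_S\in\cC_p ,
\end{equation}
with $\varphi_S$ from Lemma \ref{L:barrier}. We estimate $|\nabla\varphi|+V_j\cdot\nabla\varphi$. On a rectangle of level greater than $j$ it is at most $1+(e_S\cdot p)^-+3\eta$, by that lemma. Elsewhere $\nabla\varphi=p$. On a rectangle of level $j$ the expression is therefore at most
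\[
1+\max\{(e_S\cdot p)^-,(b_j-1)(e_S\cdot p)^+\}+2\eta ,
\]
by \eqref{Eq:range}, and on the rest of the torus it equals $1$.

The function $\varphi$ involves only the lanes already constructed, so $\eps\|\Delta\varphi\|_\infty\le\eta$ for small $\eps$, uniformly in $p$. Now \eqref{Eq:minmax} gives \eqref{Eq:upper}. We fix $\eps$ so small that all these estimates hold, that \eqref{Eq:range} and Lemma \ref{L:barrier} apply to the new lanes, and that $\eps<d_{j+1}$ if $j<n$. We set $d_j=\eps$.

\medskip
\noindent{\em Step 4: the level $j=0$.} Here we use thin jets without gates. Choose $F_0\in C_c^\infty((-1,1))$ with $F_0(0)=0$, $F_0'(0)=b_0-1$ and $-\eta\le F_0'\le b_0-1$. For $S$ of level $0$, put
\[
U_S=\nabla^\perp\big(\omega\,\theta(y)F_0(z/\omega)\big).
\]
For small $\omega$ this flow satisfies \eqref{Eq:range} with $b=b_0$. The bound \eqref{Eq:upper} follows as in Step 3, from the test function \eqref{Eq:test} with $j=0$ and from \eqref{Eq:minmax} with $d=0$.

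On $\Gamma_{0,e}$ the flow $V$ is a nonnegative multiple of $e$, and it equals $(b_0-1)e$ on the segments $S'$. The solution of $\dot\xi=-V(\xi)-e$ that starts on $\Gamma_{0,e}$ thus goes once around it, in the direction $-e$, in a time $T\le\Lambda/b_0+\eta\Lambda$. Here $\Lambda$ is again the length of the geodesic. Using this curve in \eqref{Eq:control} gives $\Hb_0(p;V)\ge\Lambda\,e\cdot p/T$, which implies \eqref{Eq:lower}.
\end{proof}

We now deduce the two theorems. Take $\eta$ small and replace each $b_j$ by $\min\{b_j,1+A-2\eta\}$. This changes $b_j$ by at most $2\eta$, and it preserves the inequality $b_j\ge2$ when that holds.

For Theorem \ref{T:one}, let $\cE=\{e\}$, where $e$ is rational and $e\cdot p\ge1-\eta$. Then $(e\cdot p)^-=0$, and \eqref{Eq:lower} and \eqref{Eq:upper} give $|\Hb_{d_j}(p)-b_j|\le C\eta$.

For Theorem \ref{T:all}, choose $\cE$ so that $\max_{e\in\cE}e\cdot p\ge1-\eta$ for every unit vector $p$. Since $b_j\ge2$, the right side of \eqref{Eq:upper} is at most $b_j+C\eta$. Hence $|\Hb_{d_j}(p)-b_j|\le C\eta$ on the whole unit circle, and the theorem follows by homogeneity. \qed

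\section{Strong flows and power law Hamiltonians}\label{S:Strong}

In this section we prove Theorem \ref{T:power}(ii). The flow is a shear with slightly bent streamlines. Averaging over the streamlines reduces the problem to one dimension, where the effect of a small diffusivity can be computed.

\subsection{Averaging over streamlines}

Let $\sigma\in C_c^\infty((0,1))$, extended periodically, and let $\tau>0$ be small. Define $y=y(x)\in\cC_{e_2}$ implicitly by
\[
x_2=X(x_1,y),\qquad X(x_1,y)=y+\tau\sigma(y)\cos2\pi x_1 .
\]
We use $(x_1,y)$ as coordinates, and write $X_1$ and $X_y$ for the partial derivatives of $X$. The area element is $X_y\,dx_1dy$, and $\nabla y=(-X_1,1)/X_y$.

Choose a smooth $1$-periodic function $\psi$ with $\psi'=1$ on $\supp\sigma$. The flow
\[
V=\nabla^\perp\big(\psi(y)\big)=\frac{\psi'(y)}{X_y}(1,X_1)
\]
satisfies {\bf (H)}. In the coordinates $(x_1,y)$, the operator $V\cdot\nabla$ is $(\psi'/X_y)\,\partial_{x_1}$. For a periodic function $f$ put $[f](y)=\int_0^1fX_y\,dx_1$. Note that $[1]=1$, and define
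\begin{equation}\label{Eq:cgamma}
c_\gamma(y)=\big[|\nabla y|^\gamma\big]=\int_0^1(1+X_1^2)^{\gamma/2}X_y^{1-\gamma}\,dx_1 .
\end{equation}

\begin{lemma}\label{L:average}
Let $d\ge0$, and let $g$ be a smooth function whose derivative is positive and $1$-periodic with mean one. Put $Q=-d(c_2g')'+c_\gamma(g')^\gamma$. Then
\[
\min Q\le\liminf_{a\to\infty}\Hb^{(\gamma)}_d(e_2;aV)\le\limsup_{a\to\infty}\Hb^{(\gamma)}_d(e_2;aV)\le\max Q .
\]
\end{lemma}

\begin{proof}
Let $f=-d\Delta(g(y))+|\nabla(g(y))|^\gamma$. For any smooth periodic $\zeta$,
\[
\int_0^1\zeta\,[\Delta(g(y))]\,dy=\av{\zeta(y)\Delta(g(y))}=-\int_0^1\zeta'g'c_2\,dy .
\]
Thus $[\Delta(g(y))]=(c_2g')'$, and $[f]=Q$. The function
\[
f_1(x_1,y)=\int_0^{x_1}\big((Q-f)X_y\big)(t,y)\,dt
\]
is therefore smooth and periodic. For $y\notin\supp\sigma$ the function $f$ depends on $y$ only, so that $f=Q$ there. Since $\psi'=1$ on $\supp\sigma$, we obtain $V\cdot\nabla f_1=Q-f$ everywhere. For the flow $aV$, the function $\varphi=g(y)+f_1/a\in\cC_{e_2}$ then satisfies $\cN_d\varphi=Q+O(1/a)$. The lemma follows from \eqref{Eq:minmax}.
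\end{proof}

\subsection{Completion of the proof of Theorem \ref{T:power}}

Define $\lambda_0>0$ and $g_0$ by
\[
g_0'=(\lambda_0/c_\gamma)^{1/\gamma},\qquad\int_0^1g_0'\,dy=1 .
\]
Lemma \ref{L:average} with $d=0$ and $g=g_0$ shows that $\Hb^{(\gamma)}_0(e_2;aV)\to\lambda_0$ as $a\to\infty$. Next put
\[
\lambda_1=-\int_0^1g_0'(c_2g_0')'\,dy,\qquad g_1'=\frac{g_0'}{\gamma\lambda_0}\big(\lambda_1+(c_2g_0')'\big).
\]
Then $g_1'$ has mean zero. For small $d>0$ the function $g=g_0+dg_1$ is allowed in Lemma \ref{L:average}, and it gives
\[
Q=\lambda_0+d\left(-(c_2g_0')'+\gamma\lambda_0\,g_1'/g_0'\right)+O(d^2)=\lambda_0+d\lambda_1+O(d^2)
\]
uniformly in $y$. It remains to choose $\sigma$ and $\tau$ so that $\lambda_1>0$.

An integration by parts shows that
\begin{equation}\label{Eq:lambda1}
\lambda_1=-\frac12\int_0^1c_2'(g_0')^2\,dy=-\frac12\lambda_0^{2/\gamma}\int_0^1c_2'\left(c_\gamma^{-2/\gamma}-1\right)dy .
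\end{equation}
Expanding \eqref{Eq:cgamma} in $\tau$ gives $c_\gamma=1+\tau^2k_\gamma+O(\tau^3)$ in $C^1$, where
\[
k_\gamma=\gamma\pi^2\sigma^2+\tfrac14\gamma(\gamma-1)(\sigma')^2=\tfrac\gamma2k_2+\tfrac14\gamma(\gamma-2)(\sigma')^2 .
\]
We have $k_2'=4\pi^2\sigma\sigma'+\sigma'\sigma''$, and the integrals of $k_2'k_2$ and $(\sigma')^3\sigma''$ over a period vanish. Consequently
\[
\int_0^1k_2'k_\gamma\,dy=\pi^2\gamma(\gamma-2)\int_0^1\sigma(\sigma')^3\,dy .
\]
Since $\lambda_0=1+O(\tau^2)$, formula \eqref{Eq:lambda1} becomes
\[
\lambda_1=\pi^2(\gamma-2)\,\tau^4\int_0^1\sigma(\sigma')^3\,dy+O(\tau^5).
\]
For a tent function of height $h$ with slopes $s_1>0$ and $-s_2<0$, the integral equals $h^2(s_1^2-s_2^2)/2$. Mollifying a tent with $s_1\ne s_2$ therefore produces a smooth $\sigma$ for which the integral has any desired sign. As $\gamma\ne2$, we can choose the sign of $\gamma-2$. Then $\lambda_1>0$ for small $\tau$, and the proof is complete. \qed

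\section{Conclusions}\label{S:Conclusions}

We have compared the turbulent flame speeds of the inviscid and the viscous G-equation in general periodic incompressible flows. The slowdown seen in shear and cellular flows is not a general law. Once the flow may be faster than the laminar flame, the two speeds can take essentially arbitrary values in the range allowed by its amplitude, and neither bounds the other up to a constant. Among power laws, monotonicity in the diffusivity holds only for the quadratic Hamiltonian, where it follows from an orthogonality identity. The flows of Theorems \ref{T:one} and \ref{T:all} have fine scales, and our results do not determine the largest speedup for $A\le1$, or whether the lower limit $2$ in Theorem \ref{T:all} can be reduced.

\end{document}
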